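\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Exact finite-time scaling of temporal phase separation in Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free Brownian particle in $d>4$ dimensions undergoes a first-order dynamical phase transition, at which its conditioned paths separate in time into a localized and a non-localized phase.
The approach to this state at large observation time $T$ has so far been described by fitted exponents and an empirical scaling function.
We derive the scaling law for every $d\ge5$ and every short-ranged observable, which may be anisotropic and may change sign.
In both phases, the correction to the order parameter is proportional to $T^{-(d-4)/2}$ times an explicit universal function.
We also obtain the profile of the front between the phases.
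Finally, we show that temporal phase separation survives in the critical dimension $d=4$, with a plateau height proportional to $1/\ln T$.
The results hold for $N$ particles with $d$ replaced by $Nd$.
\end{abstract}

\maketitle

\section{Introduction}

Large deviation theory assigns a thermodynamic structure to the rare values of a time-averaged observable~\cite{Touchette}.
Singularities of the associated potentials are called dynamical phase transitions (DPTs), and they mark a change in the paths that produce the fluctuation~\cite{Garrahan}.
At a first-order DPT, two kinds of motion can coexist within a single path.
Nyawo and Touchette found this temporal phase separation for a drifted Brownian particle conditioned on its occupation time~\cite{Nyawo}.

Kanazawa, Kawaguchi, and Adachi~\cite{KKA} showed that the drift is unnecessary above four dimensions.
For the fraction of time $\rho$ spent in the unit ball, they obtained a first-order DPT with the coexistence region $0<\rho<\rho_c=(d-4)/(d-2)$.
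They supported phase separation by fitting the simulated order parameter to
\begin{equation}
\varphi_\rho(t)\simeq\hat\rho_c+T^{-\alpha}\rho^{-\beta}F\big(t/(\rho T)\big),
\label{ansatz}
\end{equation}
with $(\alpha,\beta)\approx(0.50,0.46)$ for $d=5$ and $(0.59,0.57)$ for $d=6$.
A theory of the separation and of these exponents was left open.

Later work found the same DPT for the local time on a sphere, together with subleading terms of its rate function~\cite{Yan}, and related DPTs in non-ergodic processes~\cite{Yerrababu}.
The closest rigorous work is that of Budway, Sasada, and Shkolnikov~\cite{Budway}.
For the drifted particle in one dimension, they proved phase separation at leading order, with Gaussian fluctuations of the switching time.
Their proof needs an isolated eigenvalue at the transition, and they point out that they do not expect it to cover free Brownian motion in $d\ge5$.
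Schmidt's conditional limit theorem for confining observables also uses a spectral gap~\cite{Schmidt}.

Here we treat the gapless problem and go beyond the leading order.
Our main result is the exact law that replaces Eq.~\eqref{ansatz}.
It gives $\alpha=(d-4)/2$ for every short-ranged observable.
The form \eqref{ansatz} turns out to hold only as $\rho\to0$, where $\beta=\alpha$; in general, the scaling function depends on two variables.
We further determine the front between the phases and extend temporal phase separation to $d=4$.

Several ingredients come from earlier work.
We expand the resolvent at the binding threshold as Klaus and Simon did~\cite{Klaus}; see Ref.~\cite{Cranston} for the canonical polymer problem.
Complex tilting and smoothing of the constraint are used in Refs.~\cite{Budway,Schmidt}.
Without conditioning, remainders of the type $t^{-(d-4)/2}$ are known from threshold spectral theory~\cite{Jensen} and renewal theory~\cite{Doney}, and our interpretation borrows the big-jump picture of pinning models~\cite{Giacomin}.
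The new step is to invert the joint transform in the observable and two time variables accurately enough to resolve the correction under conditioning.

We set up the problem in Sec.~\ref{sec:form}, state the results in Sec.~\ref{sec:results}, and derive them in Sec.~\ref{sec:deriv}.
Section~\ref{sec:many} concerns several particles, and Sec.~\ref{sec:disc} lists remaining questions.

\section{Formulation}
\label{sec:form}

Let $\bm x(t)$ be Brownian motion in $d\ge4$ dimensions with generator $\nabla^2$ and $\bm x(0)=\bm0$.
We call a real measurable function \emph{short-ranged} if its modulus is at most $C(1+|\bm x|)^{-d-3}$.
Let $f$ be short-ranged and positive on a set of nonzero measure.
We condition on the event
\begin{equation}
a\le A_T\le a+h,\qquad A_T:=\int_0^T f(\bm x(t))\,dt,\qquad a:=\rho T>0 .
\label{bin}
\end{equation}
The width $h$ may be anywhere in $[T^{-M},\infty]$, where $M\ge0$ is fixed but arbitrary.
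This includes very narrow bins, histogram bins with lower edge $\rho$, and the one-sided condition $A_T\ge\rho T$.
Negative values of the observable are covered by $f\to-f$.

We write $\langle\cdots\rangle_\rho$ for the conditional expectation.
The order parameter is $\varphi_\rho(t):=\langle f(\bm x(t))\rangle_\rho$.
More generally, we compute $\langle g(\bm x(t))\rangle_\rho$ for any short-ranged $g$.

The scaled cumulant generating function $\lambda(k)$ is the top of the spectrum of $\nabla^2+kf$.
As $k$ increases from zero, it becomes positive at
\begin{equation}
k_c:=\min\Big\{\int|\nabla u|^2:\ u\in\dot H^1(\mathbb R^d),\ \int f|u|^2=1\Big\},
\label{kc}
\end{equation}
where $\dot H^1$ is the homogeneous Sobolev space.
Let $\phi$ be the positive minimizer, and define
\begin{equation}
\nu:=\frac{d-2}{2},\qquad Q:=k_c\int f\phi,\qquad c:=\frac{Q^2}{(4\pi)^{d/2}} .
\end{equation}
We check in Appendix~\ref{app} that $Q>0$.
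Since $\phi$ decays as $|\bm x|^{2-d}$, for $d\ge5$ we can also define
\begin{equation}
m:=\int\phi^2,\qquad \rho_c:=\frac1m,\qquad \mu:=\frac cm,\qquad \bar g:=\frac1m\int g\phi^2 .
\end{equation}
In particular, $\bar f=\rho_c$.
The scaling variables are
\begin{equation}
s:=\frac tT,\qquad p:=\rho\,m_T,\qquad
m_T:=\begin{cases}m&(d\ge5)\\ c\ln T&(d=4).\end{cases}
\end{equation}

We fix $\epsilon>0$ and assume $s,p\in[\epsilon,1-\epsilon]$.
All errors are uniform in $s$, $p$, and $h$, and $C$ denotes constants independent of $T$.
The symbol $O(T^{-\infty})$ means $O(T^{-n})$ for every $n$, and $\Theta$ is the step function.

\section{Universal scaling of the order parameter}
\label{sec:results}

\subsection{Summary of the results}

\textbf{Result 1 (scaling law for $d\ge5$).}
For $|s-p|\ge\epsilon$,
\begin{equation}
\langle g(\bm x(sT))\rangle_\rho=\bar g\Big[\Theta(p-s)+\mu\,T^{-(d-4)/2}\,\Psi(s,p)\Big]+o\big(T^{-(d-4)/2}\big).
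\label{main}
\end{equation}
With $\sigma:=\min(s,1-p)$, the scaling function is
\begin{equation}
\Psi(s,p)=
\begin{cases}
\dfrac{\sigma^{1-\nu}}{\nu(\nu-1)}+\dfrac{\sigma}{\nu(1-p)^\nu}&(s<p)\\[3mm]
\displaystyle\int_{s-p}^{\sigma}(s-l)\,l^{-1-\nu}\,dl&(s>p).
\end{cases}
\label{Psi}
\end{equation}
The probability of the event \eqref{bin} is
\begin{equation}
Q\phi(\bm0)\,\frac{1-e^{-k_ch}}{k_c}\,e^{-k_c\rho T}
\Big[1-\frac{\mu p\,T^{-(d-4)/2}}{\nu(1-p)^\nu}+o\big(T^{-(d-4)/2}\big)\Big].
\label{prob}
\end{equation}
The function $\Psi$ depends only on the dimension, and not on $f$, $g$, or $h$.

\textbf{Result 2 (front for $d\ge5$).}
For fixed real $y$,
\begin{equation}
\langle g(\bm x(pT+y\tau))\rangle_\rho\to\bar g\,\mathrm{Prob}(\Xi>y),\qquad
\tau:=\begin{cases}
(4\sqrt\pi\,\mu pT/3)^{2/3}&(d=5)\\
(\mu pT\ln T)^{1/2}/2&(d=6)\\
(m_2\rho T)^{1/2}&(d\ge7).
\end{cases}
\label{front}
\end{equation}
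Here $\Xi$ is the stable variable with $\langle e^{-\zeta\Xi}\rangle=\exp(\zeta^\theta)$, where $\theta=3/2$ for $d=5$ and $\theta=2$ (Gaussian) for $d\ge6$.
The constant $m_2>0$ is defined by $k-k_c=m\lambda-m_2\lambda^2+o(\lambda^2)$ as $k\to k_c+0$.

\textbf{Result 3 (phase separation for $d=4$).}
For $\rho=p/(c\ln T)$ and $|s-p|\ge\epsilon$,
\begin{equation}
\langle g(\bm x(sT))\rangle_\rho=\frac{\Theta(p-s)\int g\phi^2+o(1)}{c\ln T}.
\label{four}
\end{equation}
Thus $\varphi_\rho$ has a plateau whose height $1/(c\ln T)$ is independent of $\rho$ and $t$, and whose length obeys the lever rule.

\subsection{Occupation of a ball and the fitted exponents}

For $s<\min(p,1-p)$ and $X:=t/(\rho T)$, Eq.~\eqref{main} reads
\begin{equation}
\varphi_\rho(t)-\rho_c\simeq\frac{\rho_c\mu}{\nu(\nu-1)}\,(T\rho X)^{-(d-4)/2}
\Big[1+(\nu-1)\Big(\frac{\rho X}{1-\rho/\rho_c}\Big)^{\nu}\Big].
\label{compare}
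\end{equation}
Hence $\alpha=(d-4)/2$.
For small $\rho$ we recover Eq.~\eqref{ansatz}, with $\beta=\alpha$ and $F(X)\propto X^{-\alpha}$.
At finite $\rho$, the bracket rules out an exact collapse with any $\beta$.

Let $f$ be the indicator of the unit ball.
Outside the ball, $\phi=Q|\bm x|^{2-d}/[(d-2)\Omega]$ with $\Omega=2\pi^{d/2}/\Gamma(d/2)$.
This region carries the fraction $1-\rho_c=2/(d-2)$ of $\int\phi^2$~\cite{KKA}, which gives
\begin{equation}
\mu=\frac{2^{2-d}(d-2)(d-4)}{\Gamma(d/2)} .
\end{equation}
On the plateau $s<p$, we obtain the parameter-free formulas
\begin{align}
\varphi_\rho(sT)&\simeq\frac13+\frac1{9\sqrt{\pi T}}\Big[\frac2{\sqrt\sigma}+\frac{\sigma}{(1-3\rho)^{3/2}}\Big]&&(d=5),\\
\varphi_\rho(sT)&\simeq\frac12+\frac1{16T}\Big[\frac1\sigma+\frac{\sigma}{(1-2\rho)^2}\Big]&&(d=6).
\end{align}
For $d=4$, comparing $k-k_c\simeq-\lambda\ln\lambda$~\cite{KKA} with Eq.~\eqref{kappa} below gives $c=1$.

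Table~\ref{tab} collects these values.
The exponent fitted in Ref.~\cite{KKA} agrees with the exact one for $d=5$, whereas the value fitted for $d=6$ is not the asymptotic exponent.

\begin{table}[h]
\begin{tabular}{c||c|c|c|c}
Dimension $d$&$4$&$5$&$6$&$\ge7$\\ \hline
Plateau height (unit ball)&$1/\ln T$&$1/3$&$1/2$&$(d-4)/(d-2)$\\
Exact $\alpha$&&$1/2$&$1$&$(d-4)/2$\\
Fitted $\alpha$~\cite{KKA}&&$0.50$&$0.59$&\\
Order of the front width&&$T^{2/3}$&$(T\ln T)^{1/2}$&$T^{1/2}$
\end{tabular}
\caption{Temporal phase separation in each dimension. The entry for $d=4$ refers to $\rho=p/\ln T$ with $0<p<1$.}
\label{tab}
\end{table}

\subsection{Interpretation by long excursions}

The following picture explains Eq.~\eqref{Psi}; the derivation does not use it.
The localized particle has the stationary density $\phi^2/m$ and starts excursions of long duration $\ell$ at the rate $\mu\ell^{-d/2}d\ell$.
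It needs a time $pT$ to accumulate $a$, and then it escapes.
An excursion of duration $lT$ is therefore allowed only if $l<1-p$.

In the stationary state, such an excursion covers a given instant if it starts within a window of length $lT$.
For the conditioned particle, the window is shortened to $\min(l,s)T$, or to zero if the excursion is forbidden.
This deficit raises the plateau by
\begin{equation}
\Psi(s,p)=\int_0^\infty\big[l-\min(l,s)\,\Theta(1-p-l)\big]\,l^{-1-\nu}\,dl\qquad(s<p),
\label{Psiint}
\end{equation}
which evaluates to the first line of Eq.~\eqref{Psi}.
For $s>p$, the particle is still localized if an allowed excursion with $l>s-p$ has been completed by the time $sT$.
Its start lies in a window of length $(s-l)T$, which gives the second line.

\section{Analytical derivation}
\label{sec:deriv}

\subsection{Properties of the resolvent}

We work in the Banach space $\mathcal X$ of continuous functions with finite norm $\|u\|:=\sup|u(\bm x)|/(1+|\bm x|)$.
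Let
\begin{equation}
G_z:=(z-\nabla^2)^{-1},\qquad \mathcal K_zu:=G_z(fu),\qquad U_z(k):=(1-k\mathcal K_z)^{-1},
\end{equation}
and let $\Sigma$ be the sector $|\arg z|<3\pi/4$.
Appendix~\ref{app} proves the following facts.

\textbf{(R1)} The operators $\mathcal K_z$ and $G_zg$ are analytic and uniformly bounded in $\Sigma$.
Near $z=0$, each is a polynomial in $z$ plus $O(|z^\nu\ln z|)$.

\textbf{(R2)} For small $z\in\Sigma\cup\{0\}$ and $k$ in a fixed disk around $k_c$,
\begin{equation}
U_z(k)=\frac{V_z(k)}{k_c+\kappa(z)-k},\qquad V_0(k_c)u=k_c\,\phi\int f\phi u .
\label{pole}
\end{equation}
Here $\kappa$ is a bounded analytic function of the operator $\mathcal K_z$, and $V$ is one of $(\mathcal K_z,k)$.
Moreover,
\begin{equation}
\kappa(z)=P(z)-cS(z)+O(|z|^{\nu+1/2}),\qquad
S(z):=\begin{cases}\Gamma(-\nu)z^\nu&(d\text{ odd})\\ (-1)^{\nu+1}z^\nu\ln z/\nu!&(d\text{ even}),\end{cases}
\label{kappa}
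\end{equation}
where $P$ is a real polynomial with $P(0)=0$.
We have $P'(0)=m$ for $d\ge5$, and $P''(0)=-2m_2<0$ for $d\ge7$.

\textbf{(R3)} For every $\delta>0$ there are $\eta,C>0$ such that $\|U_z(k)\|\le C(1+|k|)^C$ whenever
\begin{equation}
\operatorname{Re}z\ge0,\qquad k_c/2\le\operatorname{Re}k\le k_c+\eta,\qquad |z|+|k-k_c|\ge\delta .
\end{equation}

By (R3), $\operatorname{Re}\kappa(z)\ge0$ for $\operatorname{Re}z\ge0$.
We use Cauchy's estimate throughout: a bound on a function analytic in $\Sigma$ may be differentiated in the right half-plane at the cost of $C/|z|$ per derivative.
The identity $\partial_zU_z=kU_z(\partial_z\mathcal K_z)U_z$ gives the same rule in (R3), with extra powers of $1+|k|$.

\subsection{Reduction to two poles}

By linearity, we may take $g\ge0$.
We bound the indicator of $[0,h]$ above and below by smooth functions $W$ with values in $[0,1]$, obtained by smoothing its edges on the scale $T^{-M-d}$.
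Let $\hat W(k):=\int W(y)e^{-ky}dy$ and $\omega(k):=\hat W(k)/\hat W(k_c)$.
For both choices of $W$,
\begin{equation}
\hat W(k_c)=\frac{1-e^{-k_ch}}{k_c}\,[1+O(T^{-d})].
\end{equation}
In the strip $k_c/2\le\operatorname{Re}k\le2k_c$, we have $|\omega|\le C$, and also $|\omega|\le C_nT^{C_n}(1+|k|)^{-n}$ for every $n$.
It suffices to show that both choices give the same expansions for
\begin{equation}
\mathcal N:=\frac{e^{k_ca}}{\hat W(k_c)}\big\langle g(\bm x(t))\,W(A_{t+t'}-a)\big\rangle,\qquad
\mathcal Z:=\frac{e^{k_ca}}{\hat W(k_c)}\big\langle W(A_T-a)\big\rangle
\end{equation}
at $t'=T-t$.

We hold $a$ and $W$ fixed and take the Laplace transform in $t$ and $t'$.
The Feynman--Kac formula and $G_w1=1/w$ give
\begin{align}
\mathcal N&=\iint\frac{dz\,dw}{(2\pi i)^2}\,e^{zt+wt'}\,\frac{\mathcal M(z,w)}{w},\label{inv}\\
\mathcal M(z,w)&=\int_{\operatorname{Re}k=k_c/2}\frac{dk}{2\pi i}\,\omega(k)\,e^{-(k-k_c)a}\,\big[U_z(k)\,G_z\,g\,U_w(k)1\big](\bm0).
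\end{align}
The expression for the transform holds for large $\operatorname{Re}z$ and $\operatorname{Re}w$, and it continues analytically to the right half-planes by (R3).
We choose $\operatorname{Re}z=\operatorname{Re}w=1/T$.
The integral \eqref{inv} converges absolutely after two integrations by parts in each variable.
It holds pointwise because $\mathcal N$ is continuous for $t,t'>0$.

Let $\vartheta$ be a smooth even function that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.
Write $\vartheta_\Lambda(z):=\vartheta(\operatorname{Im}z/\Lambda)$.
Choose $\eta_1>0$ so that (R2) and (R3) together cover the strip $k_c/2\le\operatorname{Re}k\le k_c+\eta_1$ for small $z$.
Take $\delta$ so small that $|\kappa(z)|\le\eta_1/2$ for $|z|\le3\delta$.
Let $\eta_2\le\eta_1$ be given by (R3) for this $\delta$, and take $\delta'\le\delta/4$ with $|\kappa(z)|\le\eta_2/2$ for $|z|\le3\delta'$.
We insert
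\begin{equation}
1=\vartheta_\delta(z)\vartheta_\delta(w)+[1-\vartheta_\delta(z)]\vartheta_{\delta'}(w)+\vartheta_{\delta'}(z)[1-\vartheta_\delta(w)]+r(z,w)
\end{equation}
into Eq.~\eqref{inv}, where $r$ vanishes unless $|z|,|w|\ge\delta'$.

In each of the four terms, we move the $k$ contour to $\operatorname{Re}k=k_c+\eta$.
We use $\eta_1$ in the first term, $\eta_2$ in the next two, and the value supplied by (R3) for $\delta'$ in the last.
The shifted contours contribute $O(T^Ce^{-\eta a})=O(T^{-\infty})$.
No pole is crossed in the last term.
In the second term, we cross only $k_c+\kappa(w)$.
The residue is $e^{-a\kappa(w)}$ times a function whose $n$th derivative in $z$ is $O(|z|^{-n})$.
Since $|z|\ge\delta$ and $t\ge\epsilon T$, repeated integration by parts in $z$ makes this term $O(T^{-\infty})$.
The third term is treated likewise with $w$ and $t'$.

Up to $O(T^{-\infty})$, we may therefore replace $\mathcal M$ by $\vartheta_\delta(z)\vartheta_\delta(w)\mathcal M_0$, where $\mathcal M_0$ is the contribution of the two poles:
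\begin{align}
\mathcal M_0&=\frac{B_2e^{-a\kappa(w)}-B_1e^{-a\kappa(z)}}{\kappa(z)-\kappa(w)}\label{form1}\\
&=B_2\int_0^a e^{-b\kappa(z)-(a-b)\kappa(w)}\,db-B_3e^{-a\kappa(z)}.\label{form2}
\end{align}
Here $B_1$ and $B_2$ are the values of $\omega(k)[V_z(k)G_zgV_w(k)1](\bm0)$ at $k=k_c+\kappa(z)$ and $k=k_c+\kappa(w)$, respectively, and $B_3:=(B_1-B_2)/[\kappa(z)-\kappa(w)]$.
By (R2) and Cauchy's formula, all three are analytic functions of $\mathcal K_z$, $G_zg$, and $\mathcal K_w$, bounded uniformly in $T$.
They thus have expansions of the type (R1) in $z$ and $w$.
Using $\phi=k_cG_0f\phi$, we find that $B_1$ and $B_2$ at $z=w=0$ both equal
\begin{equation}
B_0:=Q\phi(\bm0)\int g\phi^2 .
\end{equation}
The same argument in one variable gives
\begin{equation}
\mathcal Z=\int\frac{dw}{2\pi i}\,\vartheta_\delta(w)\,e^{wT-a\kappa(w)}\,\frac{B_4(w)}{w}+O(T^{-\infty}),\qquad B_4(0)=Q\phi(\bm0),
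\label{Z}
\end{equation}
with $B_4$ of the same type.

\subsection{Elimination of intermediate frequencies}
\label{sec:shell}

Let $100\le R\le T^{1/2}$ and $\Lambda_0:=R/T$.
Reducing $\delta$ by at most a factor of two, we may assume that $\delta/\Lambda_0$ is a power of two.
Then $\vartheta_\delta(z)\vartheta_\delta(w)$ is the sum of the \emph{core} $\vartheta_{\Lambda_0}(z)\vartheta_{\Lambda_0}(w)$ and the \emph{shells}
\begin{equation}
\vartheta_\Lambda(z)\vartheta_\Lambda(w)-\vartheta_{\Lambda/2}(z)\vartheta_{\Lambda/2}(w),\qquad\Lambda=2\Lambda_0,4\Lambda_0,\dots,\delta .
\end{equation}
Each shell is the sum of three parts:
\begin{itemize}
\item[(i)] a part supported in $\Lambda/16\le|\operatorname{Im}z|,|\operatorname{Im}w|\le2\Lambda$;
\item[(ii)] $[\vartheta_\Lambda(z)-\vartheta_{\Lambda/2}(z)]\,\vartheta_{\Lambda/16}(w)$;
\item[(iii)] the same as (ii), with $z$ and $w$ exchanged.
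\end{itemize}

We need two consequences of Eq.~\eqref{kappa} for small $\delta$ and $z$ of order $\Lambda$ on the contour.
First, for $w\in\Sigma$ with $|w|\le|z|/3$,
\begin{equation}
|\kappa(z)-\kappa(w)|\ge\frac{|\kappa(z)|}2\ge\frac{\Lambda m_T}{C\ln(\Lambda T)} .
\label{denom}
\end{equation}
Second,
\begin{equation}
|a\kappa'(z)-pT|\le\epsilon T/4,\qquad a\kappa^{(j)}(z)=O(T\Lambda^{1-j})\quad(j\ge2).
\label{phase}
\end{equation}
For $d\ge5$, Eq.~\eqref{phase} holds on all shells.
For $d=4$, it holds when $\Lambda\le T^{-1+\epsilon/5}$, because $\kappa'(z)=c\ln(1/|z|)+O(1)$.
On the remaining shells for $d=4$, we have $\operatorname{Re}\kappa(z)\ge|z|/C$.
Every term for which Eq.~\eqref{phase} is invoked below is then already $O(T^{-\infty})$.

All exponents in the integrand have real part at most $1$.
If the derivative of an exponent in some direction has modulus at least $\epsilon T/2$, and the variables that change are of order $\Lambda$, each integration by parts in that direction gains a factor $1/(\Lambda T)$.
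We apply this as follows.

In part (i), we use Eq.~\eqref{form2} and the direction $\partial_z+\partial_w$.
The derivative is $T-b\kappa'(z)-(a-b)\kappa'(w)$, which lies within $\epsilon T/4$ of $(1-p)T$.
The $B_3$ term corresponds to $b=a$.

In part (ii), we use Eq.~\eqref{form1} and $\partial_z$.
The derivative is $t$ for the $B_2$ term and $t-a\kappa'(z)$ for the $B_1$ term.
The latter is the only shell estimate that requires $|s-p|\ge\epsilon$.

In part (iii), we use Eq.~\eqref{form1} and $\partial_w$ for the $B_1$ term, where the derivative is $t'$.

By Eq.~\eqref{denom} and $a\le T/m_T$, all these terms are $O(m_T^{-1}(\Lambda T)^{-n})$ for every $n$.
As in part (i), the shells of Eq.~\eqref{Z} are $O((\Lambda T)^{-n})$.

The $B_2$ term of part (iii) remains; its exponent can be stationary in $w$ when $s=1-p$.
Since $\int|dw/w|=O(1)$ on this part, it is enough to bound
\begin{equation}
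J:=\int dz\,\vartheta_{\Lambda/16}(z)\,e^{zt}\,\frac{B_2}{\kappa(z)-\kappa(w)}
\end{equation}
at fixed $w$.
One integration by parts and Eq.~\eqref{denom}, with $z$ and $w$ exchanged, give
\begin{equation}
J=O\big(m_T^{-1}(\Lambda T)^{-1}\ln^2(\Lambda T)\big).
\end{equation}
For $d\ge5$, we refine this by replacing $B_2$ and $\kappa(z)$ with their polynomial parts in $z$.
The resulting fraction is analytic and $O(1/\Lambda)$ in the full disk $|z|\le|w|/3$.
The error of the replacement is analytic in $\Sigma$ and is $O(\Lambda^{-2}|z^\nu\ln z|)$.
Integrating both pieces by parts $n>\nu+1$ times, we obtain
\begin{equation}
J=O\big((\Lambda T)^{-n}\big)+O\big(T^{1-\nu}(\Lambda T)^{-2}\ln T\big).
\end{equation}

We now sum over $\Lambda$.
For $|s-p|\ge\epsilon$, the total contribution of the shells to $\mathcal N$ is
\begin{equation}
O(m_T^{-1}R^{-1/2})\quad(d=4),\qquad\quad o(T^{1-\nu})\quad(d\ge5,\ R=T^\gamma),
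\label{shells}
\end{equation}
where $\gamma>0$ may be taken as small as we wish.

\subsection{Derivation of the scaling law for $d\ge5$}
\label{sec:core}

In the core, we put $z=\zeta/T$, $w=\xi/T$, and $b=qT/m$, so that $|\zeta|,|\xi|\le3R$ with $R=T^\gamma$.
The core contribution to $\mathcal N$ is
\begin{equation}
\iint_{\operatorname{Re}\zeta=\operatorname{Re}\xi=1}\frac{d\zeta\,d\xi}{(2\pi i)^2}\,\vartheta_R(\zeta)\vartheta_R(\xi)\,e^{\zeta s+\xi(1-s)}\,\frac{\mathcal M_0}{T\xi}.
\label{core}
\end{equation}
The series of the generalized exponential integral~\cite{DLMF} shows that
\begin{equation}
L(\zeta):=\int_{1/T}^\infty(e^{-\zeta l}-1+\zeta l)\,l^{-1-\nu}\,dl=T^\nu\big[S(z)+z^2E(z)\big],
\label{L}
\end{equation}
where $E$ is a fixed entire function.

By Eq.~\eqref{kappa}, $T[\kappa(z)-mz]$ consists of a polynomial of size $O(R^2/T)$, the term $-cTS(z)$, and an error $O(T^{1/2-\nu}R^C)$.
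We expand the exponentials of these small quantities in Eq.~\eqref{form2}, and we expand $B_2$ and $B_3$.
The product of $TS$ with any other small term, including the prefactor $B_3/T$, is again $O(T^{1/2-\nu}R^C)$.
After trading $S$ for $L$ by Eq.~\eqref{L}, we obtain
\begin{align}
\frac{\mathcal M_0}{T}={}&\int_0^pdq\,e^{-q\zeta-(p-q)\xi}\Big\{\frac{B_0}m\Big(1+\mu T^{1-\nu}\big[qL(\zeta)+(p-q)L(\xi)\big]\Big)+Y(q,\zeta,\xi)\Big\}\nonumber\\
&+e^{-p\zeta}\,\tilde Y(\zeta,\xi)+O(T^{1/2-\nu}R^C).
\label{expand}
\end{align}
Here $Y$ and $\tilde Y$ are polynomials with bounded degrees and coefficients.
The polynomial $Y$ has no constant term, and each factor $q$ in it comes with at least two powers of $\zeta$ or $\xi$.
Every monomial $q^i\zeta^j\xi^n$ of $Y$ therefore has $j+n>i$.
The power $C$ of $R$ depends only on $d$, so for small $\gamma$ the error contributes $o(T^{1-\nu})$ to Eq.~\eqref{core}.

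To invert Eq.~\eqref{expand}, we define
\begin{equation}
D(x):=\int\frac{d\zeta}{2\pi i}\,\vartheta_R(\zeta)e^{\zeta x}=e^xR\,\check\vartheta(Rx),\qquad
H(x):=\int\frac{d\xi}{2\pi i}\,\vartheta_R(\xi)\frac{e^{\xi x}}{\xi}=\int_{-\infty}^xD .
\end{equation}
Only arguments $x\le1$ occur, and $\int_{-\infty}^1|D|\le C$.
The inverse Fourier transform $\check\vartheta$ decays rapidly, has unit integral, and has vanishing higher moments.
Hence, for $|x|\ge R^{-1/2}$, the function $H-\Theta$ and all its derivatives are $O(R^{-\infty})$.
For the same reason, convolution with $D^{(j)}$ maps a piecewise polynomial supported in $[0,1]$ to its $j$th derivative, up to $O(R^{-\infty})$, at distances $R^{-1/2}$ or more from its break points.

A monomial in the braces of Eq.~\eqref{expand} contributes
\begin{equation}
\int_0^pdq\,q^i\,D^{(j)}(s-q)\,H^{(n)}(1-p+q-s)=\delta_{n0}\,\Theta(p-s)\,\partial_s^j s^i+O(R^{-\infty}).
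\label{mono}
\end{equation}
This is $\Theta(p-s)$ for the constant term, and it is negligible for every monomial of $Y$.
The term $\tilde Y$ is also negligible, since it produces factors $D^{(j)}(s-p)$.
Thus the regular terms give no correction at any order that we keep, although for $d\ge7$ they are larger than the singular ones in Eq.~\eqref{expand}.

The terms containing $L$ contribute $(B_0/m)\mu T^{1-\nu}\int_{1/T}^\infty I(l)\,l^{-1-\nu}dl$.
With $x:=1-p+q-s$,
\begin{align}
I(l)=\int_0^pdq\,\Big\{&q\big[D(s-q-l)-D(s-q)+lD'(s-q)\big]H(x)\nonumber\\
&+(p-q)\,D(s-q)\big[H(x-l)-H(x)+lH'(x)\big]\Big\}.
\end{align}
Let $\psi(q):=q$ on $[0,p]$ and $\psi(q):=0$ elsewhere.
If $l$ is not within $3R^{-1/2}$ of $s$, $s-p$, or $1-p$, then, up to $(1+l)\,O(R^{-\infty})$,
\begin{equation}
I(l)=\psi(s-l)\Theta(1-p-l)-\psi(s)+l\psi'(s)-(p-s)\Theta(p-s)\Theta(l-1+p).
\label{I}
\end{equation}
The right-hand side vanishes for $l<\epsilon$.
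On the excluded intervals, $I$ is bounded and $l\ge\epsilon/2$, so they change the integral by $O(R^{-1/2})$.
Together with Eq.~\eqref{shells}, this gives
\begin{equation}
\mathcal N=\frac{B_0}m\Big[\Theta(p-s)+\mu T^{1-\nu}\int_0^\infty I(l)\,l^{-1-\nu}dl\Big]+o(T^{1-\nu}),
\end{equation}
with $I$ given by Eq.~\eqref{I}.
The same expansion of Eq.~\eqref{Z} has the single singular term $pL(\xi)$, and it yields
\begin{equation}
\mathcal Z=Q\phi(\bm0)\Big[1-\mu T^{1-\nu}p\int_{1-p}^\infty l^{-1-\nu}dl\Big]+o(T^{1-\nu}).
\label{Zfinal}
\end{equation}
This proves Eq.~\eqref{prob}.

Finally, we take the ratio $\mathcal N/\mathcal Z$.
For $s>p$, only the first term of Eq.~\eqref{I} survives, and it gives the second line of Eq.~\eqref{Psi}.
For $s<p$, division by Eq.~\eqref{Zfinal} adds $p\,\Theta(l-1+p)$ to $I(l)$.
The sum is $l-\min(l,s)\Theta(1-p-l)$, as in Eq.~\eqref{Psiint}.
This completes the derivation of Result 1.

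\subsection{Derivation of the front profile for $d\ge5$}

Let $t=pT+y\tau$.
The estimates of Sec.~\ref{sec:shell} remain valid, except for the $B_1$ term of part (ii).
In that term, we integrate over $w$ first.
The function $A(w):=B_1/[\kappa(z)-\kappa(w)]$ satisfies $[A(w)-A(0)]/w=O(\Lambda^{-2})$ in the sector, and $A(0)=B_0/(mz)+O(|z|^{-1/2})$.
Separating $A(0)$ and integrating the rest by parts once, we obtain
\begin{equation}
\int\frac{dw}{2\pi i}\,\vartheta_{\Lambda/16}(w)\,e^{wt'}\frac{A(w)}w=\frac{B_0}{mz}+O(|z|^{-1/2})+O\Big(\frac{\ln T}{R|z|}\Big).
\label{wint}
\end{equation}

Now put $\zeta=\tau z$ and write $zt-a\kappa(z)=y\zeta+\Phi_T(\zeta)$.
By Eq.~\eqref{kappa} and the choice of $\tau$, the difference $\Phi_T(\zeta)-\zeta^\theta$ tends to zero at fixed $\operatorname{Im}\zeta$.
The same expansion gives $|\Phi_T|\le C|\zeta|^{3/2}$ on the part $|\zeta|\le1$ of the contour.
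On the part $1\le|\zeta|\le3\delta\tau$, we have $\arg z\to\pm\pi/2$, and so $\operatorname{Re}\Phi_T\le-|\zeta|^{3/2}/C$ for small $\delta$.
For $d=6$, this last bound uses $\ln(\tau/|\zeta|)/\ln\tau\ge1/(1+\ln|\zeta|)$.
Both errors in Eq.~\eqref{wint} therefore integrate to $o(1)$.

At leading order, the core contributes $(B_0/m)[H(s)-H(s-p)]+o(1)$.
In the integral that defines $H(s-p)$, we may replace $e^{-amz}$ by $e^{-a\kappa(z)}$ at a cost $o(1)$.
Adding the shells, whose cutoffs in $z$ telescope, we find
\begin{equation}
\mathcal N=\frac{B_0}m\Big[1-\int\frac{dz}{2\pi i}\,\vartheta_\delta(z)\,\frac{e^{zt-a\kappa(z)}}{z}\Big]+o(1).
\end{equation}
By the bounds on $\Phi_T$ and dominated convergence, the last integral differs by $o(1)$ from
\begin{equation}
\int\frac{d\zeta}{2\pi i}\,\frac{e^{y\zeta+\zeta^\theta}}{\zeta}=\mathrm{Prob}(\Xi\le y).
\end{equation}
Dividing by Eq.~\eqref{Zfinal} proves Result 2.

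\subsection{Derivation for $d=4$}

We keep $R$ fixed and put $b=qT/m_T$.
By Eq.~\eqref{kappa}, $T\kappa(\zeta/T)/m_T\to\zeta$ uniformly in the core.
Equation~\eqref{form2} then gives $m_T\mathcal M_0/T\to B_0\int_0^pe^{-q\zeta-(p-q)\xi}dq$ uniformly.
Using Eqs.~\eqref{shells} and \eqref{core}, we obtain
\begin{align}
m_T\mathcal N&=B_0\int_0^pD(s-q)H(1-p+q-s)\,dq+O(R^{-1/2})+o(1),\\
\mathcal Z&=Q\phi(\bm0)H(1-p)+O(R^{-1/2})+o(1).
\end{align}
Letting $T\to\infty$ and then $R\to\infty$, with Eq.~\eqref{mono}, proves Result 3.

\section{Scaling in multi-particle systems}
\label{sec:many}

Reference~\cite{KKA} also considered the fraction of time during which $N$ independent particles in $d$ dimensions are all inside the unit ball.
This is Eq.~\eqref{bin} in $Nd$ dimensions, with $f$ the indicator of a product of balls.
Our derivation uses no rotational symmetry, so it applies directly.

For $Nd\ge5$, the order parameter obeys Eq.~\eqref{main} with
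\begin{equation}
\alpha=\frac{Nd-4}{2}
\end{equation}
and with the same $\Psi$ as one particle in $Nd$ dimensions.
Five particles on a line therefore have $\alpha=1/2$, rather than the fitted value $0.38$~\cite{KKA}.
In this law, the shape of the region affects only $\rho_c$ and $\mu$.
By Result 3, four particles on a line, or two in a plane, already show temporal phase separation on the scale $\rho\sim1/\ln T$.

\section{Discussion and outlook}
\label{sec:disc}

The leading finite-time correction to temporal phase separation comes entirely from the first nonanalytic term of the free resolvent.
That term has rank one, which is why the scaling function does not depend on the observable.
In four dimensions, the same term makes the localized time per unit of $A_T$ grow as $c\ln T$.
The coexistence region then shrinks logarithmically, consistently with the absence of a linear branch of the rate function at fixed $\rho$.
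This slow shrinking may account for the nonzero value $\hat\rho_c\approx0.18$ fitted for $d=4$ in Ref.~\cite{KKA}.

Our results are asymptotic, and we have not estimated how large $T$ must be for them to be numerically accurate.
We have also not treated the boundary layers near $t=0$ and $t=T$, the window $\rho\approx\rho_c$, or the corrections to Eq.~\eqref{four}.
Slowly decaying observables violate the expansion (R1), and their scaling functions remain to be found.

\appendix

\section{Resolvent near and away from the threshold}
\label{app}

\emph{Threshold state.}
Since $f\in L^{d/2}$, the form $\int f|u|^2$ is weakly continuous on $\dot H^1$, so the minimum \eqref{kc} is attained.
The modulus of a minimizer is again a minimizer.
By Harnack's inequality, every real minimizer therefore has a strict sign, and the minimizer is unique up to a phase.
It is bounded by elliptic regularity and satisfies $\phi=k_cG_0f\phi$.

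Write $f=f_+-f_-$ with $f_\pm:=\max(\pm f,0)$.
Let $\chi(\bm x)>0$ be the mean of $\exp[-k_c\int_0^\infty f_-(\bm x(t))dt]$ for a particle started at $\bm x$.
It solves $\chi=1-k_cG_0f_-\chi$.
Multiplying this equation by $f\phi$ and integrating gives $\int f\phi=\int f_+\phi\chi$.
Hence $Q>0$.

\emph{Proof of (R1).}
The kernel of $G_z$ is $(2\pi)^{-d/2}z^\nu r^{-\nu}K_\nu(r)$ with $r=\sqrt z\,|\bm x|$, where $K_\nu$ is the modified Bessel function.
For $z\in\Sigma\cup\{0\}$, it is bounded by $C|\bm x|^{2-d}$, and its gradient by $C|\bm x|^{1-d}$.
Thus $\mathcal K_z$ maps the unit ball of $\mathcal X$ to a uniformly bounded and equicontinuous family.
It is therefore uniformly bounded and compact on $\mathcal X$, and it is analytic in $\Sigma$.

The series of $K_\nu$~\cite{DLMF} gives
\begin{equation}
G_z(\bm x)=\sum_{0\le j\le\nu}z^j\gamma_j(\bm x)+(4\pi)^{-d/2}S(z)+O(|z|^{\nu+1/2}|\bm x|).
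\label{Gexp}
\end{equation}
Here $\gamma_j\propto|\bm x|^{2j+2-d}$ for $j<\nu$, and $\gamma_\nu$ is affine in $\ln|\bm x|$ for even $d$.
The remainder divided by $z^\nu$ is $O(|r|)$ for $|r|\le1$ and $O(1+\ln|r|)$ for $|r|\ge1$, so the bound holds for all $\bm x$.
Since $f$ is short-ranged, $\int|f|(1+|\bm x|)^2<\infty$, and Eq.~\eqref{Gexp} gives an expansion of $\mathcal K_z$ in operator norm.
The same holds with $g$ in place of $f$.

\emph{Proof of (R2).}
The operator $\mathcal K_0$ maps $\mathcal X$ into $\dot H^1$, where it is symmetric for the product $\int\nabla\bar u\cdot\nabla v$.
Its eigenfunctions with eigenvalue $1/k_c$ are multiples of the minimizer of Eq.~\eqref{kc}.
This eigenvalue is therefore algebraically simple, with spectral projection $u\mapsto\phi\int f\phi u$.
A simple isolated eigenvalue and its projection depend analytically on the operator~\cite{Kato}.
Writing the perturbed eigenvalue as $1/[k_c+\kappa(z)]$ gives Eq.~\eqref{pole}.

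To first order, $\kappa=-k_c^2\int f\phi\,(\mathcal K_z-\mathcal K_0)\phi$.
The term $S(z)$ of Eq.~\eqref{Gexp} thus contributes $-cS(z)$.
Higher orders contribute a polynomial starting at $z^2$ and an error $O(|z|^{\nu+1/2})$.
For $d\ge5$, we have $\gamma_1=-G_0*G_0$, so $P'(0)=k_c^2\int(G_0f\phi)^2=m$.

For small $z>0$, the minimum of $\int(|\nabla u|^2+zu^2)$ under $\int fu^2=1$ is the reciprocal of an eigenvalue of $\mathcal K_z$, and it tends to $k_c$ as $z\to0$.
It therefore equals $k_c+\kappa(z)$, which is thus the inverse function of $\lambda(k)$.
The trial function $\phi+zv$, with $v$ smooth and compactly supported, gives
\begin{equation}
\kappa(z)\le mz+z^2\int\big[|\nabla v|^2-k_cfv^2+2(1-mf)\phi v\big]+O(z^3).
\end{equation}
Since $(1-mf)\phi$ does not vanish identically, a suitable small $v$ makes the integral negative.
Hence $m_2>0$ for $d\ge7$.

\emph{Proof of (R3).}
The argument uses the fact that $f$ is not constant, as does the gap argument for confining potentials in Ref.~\cite{Schmidt}.
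We first show that, for some $\eta>0$,
\begin{equation}
\|\nabla u\|_2\le C\,\|(z-\nabla^2-kf)u\|_{\dot H^{-1}}
\label{apriori}
\end{equation}
in the region of (R3), for $u\in\dot H^1$ (and $u\in L^2$ if $z\ne0$).

If not, there are $z_n,k_n,u_n$ with $\limsup\operatorname{Re}k_n\le k_c$, $\|\nabla u_n\|_2=1$, and $(z_n-\nabla^2-k_nf)u_n\to0$.
Pairing with $\bar u_n$ and taking the real part gives $\operatorname{Re}k_n\int f|u_n|^2\ge1-o(1)$.
By Eq.~\eqref{kc}, $\int f|u_n|^2\to1/k_c$.
A subsequence therefore converges weakly to a nonzero multiple of $\phi$.
Since $(\nabla^2+k_cf)\phi=0$, it follows that $[z_n-(k_n-k_c)f]u_n\to0$ as a distribution.
We divide by $|z_n|+|k_n-k_c|\ge\delta$ and pass to a further subsequence.
This gives $(z_*-k_*f)\phi=0$ with $|z_*|+|k_*|=1$.
That is impossible, because $\phi>0$ and $f$ is not constant.
Equation~\eqref{apriori} follows.

Now suppose that $(1-k\mathcal K_z)u=v$ in $\mathcal X$.
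Then $u_1:=u-v=k\mathcal K_zu$ solves $(z-\nabla^2-kf)u_1=kfv$.
Equation~\eqref{apriori} and Sobolev's inequality bound $u_1$ in $L^{2d/(d-2)}$ by $C|k|\,\|v\|$.
We next iterate $u_1=k\mathcal K_z(u_1+v)$, using $|G_z|\le CG_0$ and $f\in L^1\cap L^\infty$.
By Young's inequality, each step improves $L^q$ to $L^{q'}$ with $1/q'=\max(1/q-1/d,0)$, at the cost of a factor $C(1+|k|)$.
After at most $d$ steps, we reach $\|u\|\le C(1+|k|)^C\|v\|$.
Since $\mathcal K_z$ is compact, this bound also implies that $1-k\mathcal K_z$ is invertible.

\end{document}
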